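\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title[Localization by Eaton lenses is a planar phenomenon]
{Directional localization of light in lattices of Eaton lenses is a planar phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}
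\maketitle

\begin{abstract}
In a planar lattice of Eaton lenses, light travelling in a typical direction stays in a band. We prove that this fails in every dimension $d\geq3$. For every lattice of spherical Eaton lenses and almost every direction, no regular ray stays between two parallel hyperplanes, and almost every ray leaves every half-space. The proof lets the direction of the light become complex, which turns the lenses into a Beltrami type equation with a parameter in the unit disc. In the plane, the same equation gives the direction of the band as the boundary value of an explicit inner function. In particular, that direction is uniformly distributed for every lattice.
\end{abstract}

\section{Introduction}\label{sec:intro}
An Eaton lens is a ball of radius $R$ whose refractive index at distance $r$ from the center is $\sqrt{2R/r-1}$; outside the ball the index is $1$. Such a ball returns every ray of light with reversed velocity, see \cite{Ea,HH}. The exit point is obtained from the entry point by reflection in the axis through the center parallel to the ray. By convention, a ray aimed at the center retraces its path.

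Let $\Lambda\subset\R^d$ be a lattice. We call $(\Lambda,R)$ \emph{admissible} if the closed balls of radius $R$ centered at the points of $\Lambda$ are pairwise disjoint, and we write $L(\Lambda,R)$ for this array of lenses. Outside the lenses the velocity of a ray takes two values $\pm v$, and $v\in S^{d-1}$ is called its \emph{direction}. Rays are followed in positive time. A ray is \emph{regular} if it is never tangent to a lens. It is \emph{trapped} if it lies in a slab $\{P:a\leq\xi\cdot P\leq b\}$ with $\xi\neq0$.

Fr\k{a}czek and Schmoll \cite{FS14} discovered that for $d=2$ the vertical rays are trapped for almost every admissible lattice. Fr\k{a}czek, Shi and Ulcigrai \cite{FSU} extended this to every admissible lattice and almost every direction. Artigiani \cite{Art} constructed exceptional ergodic directions, and planar arrays with several lenses per period are studied in \cite{FS18}. All of this work passes to a compact translation surface, where trapping comes from Teichm\"uller dynamics and the bounded deviations of Zorich \cite{Zo}.

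The optical device, however, is a ball in $\R^3$. For $d\geq3$ the rays define a piecewise isometry of a $(d-1)$-dimensional disc with curved discontinuities, for which no finite-dimensional renormalization is known. The displacement of a ray is an ergodic sum over a toral translation, with a sign that changes at each lens. Alternating sums over circle rotations appear in \cite{BKMP}, and sums without signs for convex bodies are treated in \cite{DF}. To our knowledge it was not known whether any spatial lattice traps light in typical directions. Our main result is that none does.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and let $(\Lambda,R)$ be any admissible pair. For almost every $v\in S^{d-1}$:
\begin{itemize}
\item[(i)] no regular ray in $L(\Lambda,R)$ with direction $v$ is trapped;
\item[(ii)] almost every ray with direction $v$ leaves every half-space, that is, its convex hull is $\R^d$.
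\end{itemize}
\end{theorem}

The method also gives new information in the plane. There the direction of the band is an Oseledets direction, and it was computed in \cite{FS14} for certain pseudo-Anosov parameters. We determine it for every lattice. Recall that a bounded holomorphic function on the unit disc is \emph{inner} if its radial limits have modulus one almost everywhere.

\begin{theorem}\label{thm:plane}
Let $d=2$ and let $(\Lambda,R)$ be admissible. Denote by $\beta(\vartheta)\in\R/\pi\Z$ the angle of the bands which trap the rays of angle $\vartheta\in\R/\pi\Z$. There is an inner function $M$, given by the series \eqref{eq:M}, with $M(0)=0$ and
\[e^{2i\beta(\vartheta)}=M(e^{2i\vartheta})\quad\text{for a.e. }\vartheta.\]
The map $\beta$ preserves Lebesgue measure, and
\begin{equation}\label{eq:corr}
\frac1\pi\int_0^\pi e^{2i(\beta(\vartheta)-\vartheta)}\,d\vartheta=1-\frac{2\pi R^2}{\operatorname{covol}\Lambda}.
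\end{equation}
\end{theorem}

As in \cite{FS14}, we work with flat lenses. Given $v$, replace the lens centered at $\lambda$ by its equatorial disc
\[D_\lambda=\{P:|P-\lambda|\leq R,\ (P-\lambda)\cdot v=0\}.\]
A ray moves at unit speed, and on hitting $D_\lambda$ at $P$ it continues from $2\lambda-P$ with reversed velocity. The flat ray agrees with the true ray outside the balls, so the two stay within distance $2R$ of each other. Regular rays are those that miss the rims of the discs. From now on all rays are flat.

\medskip
\noindent\emph{Outline of strategy.}
Choose a plane $\Pi$ containing $v$ and cut $\R^d$ into planes parallel to $\Pi$. Each of these slices carries infinitely many slits, of varying lengths. If the rays are trapped, then the position of the slab is a first integral which grows linearly. We smooth it to a function whose Dirichlet energy is small once the slices are strongly contracted in the direction $v$. This energy replaces the Hodge norm along a Teichm\"uller geodesic \cite{Fo02}.

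Next let $v=ie^{i\theta}$ turn in $\Pi\cong\C$, and move the parameter $e^{2i\theta}$ to a point $\zeta$ of the unit disc. The linear map $c\mapsto c+\zeta\bar c$ takes the section of a lens to an ellipse, and the slit becomes the segment joining the foci. This allows us to express the effect of all the lenses by one equation
\[\db V=\zeta\,\cJ\partial V,\]
where $\cJ$ is a unitary involution independent of $\zeta$. The equation has a canonical solution, holomorphic in $\zeta$. For almost every $\theta$, the first integral must be a multiple of its boundary value.

In the plane this identifies the band. For $d\geq3$ it is too restrictive. The period of the first integral between two given lenses is the same in all slices. By the boundary uniqueness theorem, the canonical solution would have this property for every $\zeta$. But its derivative at $\zeta=0$ is explicit, and its periods have a corner each time the slice touches a new lens.

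The idea of treating almost every direction by a Beurling type isometry and Fatou's theorem is due to Forni \cite{Fo97}, who used it to solve the cohomological equation on compact surfaces. Cauchy--Riemann operators were recently applied to bounded invariant functions of irrational billiards in \cite{OA}. We use no results from these papers. The proof of Theorem~\ref{thm:main} needs only classical analysis, and Theorem~\ref{thm:plane} uses in addition the trapping theorem of \cite{FSU}.

\begin{remark}
Theorem~\ref{thm:main} gives no rate of spreading. We expect the rays to be diffusive and transient for $d\geq3$, but we prove neither.
\end{remark}

\section{From lens lattices to slit planes}\label{sec:red}
In Sections~\ref{sec:red}--\ref{sec:complex} we allow any $d\geq2$. Put $\T=\R^d/\Lambda$, with Haar measure of mass one, and $\delta=\min_{\lambda\neq0}|\lambda|-2R>0$. Constants $C$ may depend on $d$, $\Lambda$ and $R$. We think of $v$ as vertical.

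\subsection{Unfolding and the first integral}
The group $\Gamma$ of maps $P\mapsto\pm P+\lambda$, $\lambda\in\Lambda$, preserves the array and contains the reflections $\gamma_\lambda(P)=2\lambda-P$. Suppose that the straight segment from $P$ to $P+Tv$ misses the rims and crosses $D_{\lambda_1},\ldots,D_{\lambda_k}$ in this order. By induction on $k$, the ray starting at $P$ with velocity $v$ is at time $T$ at the point
\begin{equation}\label{eq:unfold}
\gamma_{\lambda_1}\cdots\gamma_{\lambda_k}(P+Tv).
\end{equation}
The same holds in negative time. Thus, modulo $\Gamma$, the light flow is the linear flow on $\T$ in the direction $v$. We call $v$ \emph{minimal} if this linear flow is minimal. Almost every $v$ is minimal.

The following lemma is a form of the Gottschalk--Hedlund argument \cite{GH}. The superscripts $\pm$ denote limits from above and from below.

\begin{lemma}\label{lem:U}
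Let $v$ be minimal, and suppose that $\xi\cdot P$ is bounded on one regular ray with direction $v$. Then there are a measurable function $U$, defined off the discs on all vertical lines that miss the rims, and a bounded non-increasing function $\varphi$ with $\varphi(T)\to0$ as $T\to\infty$, such that:
\begin{itemize}
\item[(a)] $U(P)-\xi\cdot P$ is bounded and $\Lambda$-periodic;
\item[(b)] $U$ is constant on vertical segments between discs, and $U^++U^-=2\xi\cdot\lambda$ on $D_\lambda$;
\item[(c)] if an open rectangle of height $T$ and width $s$, with two vertical sides, misses the rims, then the values of $U$ at points of equal height on these two sides differ by at most $\varphi(T)+|\xi|s$.
\end{itemize}
\end{lemma}

\begin{proof}
The \emph{range} of a piece of a ray is the smallest closed interval containing the values of $\xi\cdot P$ on it. The length of the range is invariant under $\Gamma$. For a regular finite piece with endpoints off the discs, it depends continuously on the initial point. The given ray unfolds to a dense half-line in $\T$. Hence the supremum $W$ of these lengths, over all regular finite pieces, is finite.

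Given $\vep>0$, there are $T_0$ and a non-empty open subset of $\T$ from which all pieces of duration $T_0$ have range longer than $W-\vep$. By minimality, every orbit enters this set in bounded time. So if $W-\varphi(T)$ denotes the infimum of the lengths of the ranges of regular pieces of duration $T$, then $\varphi(T)$ decreases to $0$. In particular, the range of every two-sided regular ray has length exactly $W$.

Let $U(P)$ be the midpoint of the range of the two-sided ray through $P$. Then (a) is clear, and (b) follows from \eqref{eq:unfold}. In (c) the two sides cross the same discs, so the corresponding pieces of rays stay at distance $s$. The midpoints of their ranges therefore differ by at most $|\xi|s$. Each of these midpoints is within $\varphi(T)/2$ of the corresponding value of $U$.
\end{proof}

\subsection{Slices}
A \emph{frame} is a system of orthonormal coordinates $P=(x,y,w)\in\R\times\R\times\R^{d-2}$, with $v$ the unit vector of the $y$-axis. Frames carry the Haar measure of $O(d)$. We write $\lambda=(x_\lambda,y_\lambda,w_\lambda)$ and $R_w=\sqrt{R^2-|w|^2}$. For $d=2$ the variable $w$, and all integrals over it, are omitted.

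The planes $w=\mathrm{const}$ are called \emph{slices}. We disregard the null set of slices tangent to a lens. If $|w-w_\lambda|<R$, then $D_\lambda$ meets the slice in the \emph{slit}
\[I_\lambda=\{|x-x_\lambda|\leq R_{w-w_\lambda},\ y=y_\lambda\}.\]
Let $\Sigma=\Sigma_w$ be the set of endpoints of the slits. For $0<\kappa<1$ we give each slice the norm
\[|(x,y)|_\kappa^2=x^2/\kappa+\kappa y^2,\]
whose area form is $dx\,dy$. The following function counts close pairs of endpoints:
\[N_\kappa(s)=\int_{|w|<R}\#\{(a,a'):a\text{ an endpoint of }I_0,\ a'\in\Sigma_w\setminus\{a\},\ |a-a'|_\kappa\leq s\}\,dw.\]
We call a frame \emph{good} if $v$ is minimal and there are $C_0$ and $\kappa_n\to0$ such that
\begin{equation}\label{eq:good}
N_{\kappa_n}(s)\leq C_0s\quad\text{for all }n\text{ and }0<s\leq2.
\end{equation}

\begin{lemma}\label{lem:good}
Almost every frame is good.
\end{lemma}

\begin{proof}
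We show that the mean of $N_\kappa(s)$ over all frames is at most $Cs^2$, provided $s\leq2$ and $\sqrt\kappa\leq\delta/4$. If $a'$ is the other endpoint of $I_0$, then $2R_w\leq s\sqrt\kappa$. Such $w$ form a set of measure at most $Cs^2$.

Suppose now that $a'\in I_\lambda$ with $\lambda\neq0$. The Euclidean distance from $a$ to $a'$ is at least $\delta$, and their $x$-coordinates differ by at most $\delta/2$. Hence $|y_\lambda|\geq\delta/2$. Since $x_\lambda$ and $w_\lambda$ are bounded, we get
\[|\lambda|\leq C|y_\lambda|\leq Cs/\sqrt\kappa.\]
For a random frame, $(x_\lambda,y_\lambda,w_\lambda)$ is uniformly distributed on the sphere of radius $|\lambda|$. So $(x_\lambda,w_\lambda)$ has density $C|\lambda|^{2-d}/|y_\lambda|$, which is at most $C|\lambda|^{1-d}$ on the set in question. Given $w$ and $w_\lambda$, the coordinate $x_\lambda$ must lie in one of four intervals of length $2s\sqrt\kappa$. The mean contribution of all $\lambda\neq0$ is thus at most
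\[Cs\sqrt\kappa\sum_{0<|\lambda|\leq Cs/\sqrt\kappa}|\lambda|^{1-d}\leq Cs^2.\]
It follows that $\sum_{j\geq-1}2^jN_\kappa(2^{-j})$ has bounded mean. By Fatou's lemma, for almost every frame this sum is bounded along some sequence $\kappa_n\to0$. As $N_\kappa$ is monotone, this gives \eqref{eq:good}.
\end{proof}

\subsection{Ergodicity modulo the lattice}
The light flow descends to $\T\times\{\pm v\}$, where it commutes with $\iota(P,\pm v)=(-P,\mp v)$. The quotient by $\iota$ is the linear flow. Two-point extensions of this kind go back to Veech \cite{Ve}, and the next proof is the usual argument with an isolated discontinuity.

\begin{lemma}\label{lem:erg}
For a good frame, the light flow on $\T\times\{\pm v\}$ is ergodic.
\end{lemma}

\begin{proof}
The linear flow is ergodic. If the lemma fails, there is therefore an invariant function $F$ with values $\pm1$ and $F\circ\iota=-F$. By \eqref{eq:unfold}, the periodic function $f(P)=F(P,v)$ is constant between discs on almost every vertical line, and it changes sign at each disc.

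Call $a\in\Sigma$ \emph{isolated} if no other point of $\Sigma$ is within $\kappa_n$-distance $4s$ of it. By \eqref{eq:good} we can fix $s>0$ so that, for every $n$, the isolated endpoints of $I_0$ make up at least half of all its endpoints, measured by $dw$. Consider the squares of half-side $s$, for the norm $|\cdot|_{\kappa_n}$, centered at the isolated points. They are pairwise disjoint.

Let $t_n=(s\sqrt{\kappa_n},0,0)$. For $P$ in the left half of such a square, the product $f(P)f(P+t_n)$ changes sign exactly once along each vertical line, namely at the height of the center. So it equals $-1$ on a set of area $s^2$. Hence $\|f(\cdot+t_n)-f\|_{L^1(\T)}$ is bounded away from zero. This is impossible, since $t_n\to0$.
\end{proof}

\section{Geometric step of the proof of Theorem~\ref{thm:main}}\label{sec:geom}
We split the proof into a geometric and an analytic statement. They are linked by the following notion.

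\begin{notation}
Fix a frame, $\xi\in\R^d$ and $0<\kappa<1$. A \emph{$\kappa$-potential with slope $\xi$} is a real measurable function $V$ such that $V(P)-\xi\cdot P$ is bounded and $\Lambda$-periodic, and such that in almost every slice:
\begin{itemize}
\item $V$ is of class $C^1$ off the slits, with gradient bounded on bounded sets;
\item $V^++V^-=2\xi\cdot\lambda$ on $I_\lambda$;
\item $V^+=V^-=\xi\cdot\lambda$ on the two ends of $I_\lambda$ where $|x-x_\lambda|\geq\sqrt{1-\kappa^2}\,R_{w-w_\lambda}$.
\end{itemize}
Its \emph{energy} is
\[E_\kappa(V)=\int_\T\big(\kappa|\partial_xV|^2+\kappa^{-1}|\partial_yV|^2\big),\]
where the derivatives are taken off the discs. We call $\xi$ \emph{negligible} for the frame if there are $\kappa_n\to0$ and $\kappa_n$-potentials $V_n$ with slope $\xi$ such that $E_{\kappa_n}(V_n)\to0$.

If $\Pi$ is a plane with a complex coordinate $c$, then $(\Pi,\theta)$ denotes a frame with $c=e^{i\theta}(x+iy)$. The choice of coordinates in $\Pi^\perp$ plays no role.
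\end{notation}

\begin{theorem}\label{thm:geom}
Let $d\geq2$ and let the frame be good. If $\xi\cdot P$ is bounded on some regular ray with direction $v$, then $\xi$ is negligible.
\end{theorem}

\begin{theorem}\label{thm:anal}
Let $d\geq3$. For almost every plane $\Pi$ and almost every $\theta$, the only vector negligible for $(\Pi,\theta)$ is $\xi=0$.
\end{theorem}

Theorem~\ref{thm:anal} is proved in Section~\ref{sec:periods}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $n$, consider the pairs of unit vectors $(v,\xi)$ such that all regular finite pieces of rays have range of length at most $n$. These pairs form a compact set, because regular pieces persist when $v$ varies. By the proof of Lemma~\ref{lem:U}, a minimal $v$ has a trapped regular ray if and only if it lies in the projection of one of these sets. So such $v$ form a Borel set. It is null by Lemma~\ref{lem:good}, Theorems~\ref{thm:geom} and~\ref{thm:anal}, and Fubini's theorem. This proves (i).

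Now let $v$ satisfy (i) and belong to a good frame. To each ray attach the convex cone $K$ of those $\xi$ for which $\xi\cdot P$ is bounded above on the ray. The closure of $K$ is a measurable invariant function on $\T\times\{\pm v\}$, so by Lemma~\ref{lem:erg} it is almost everywhere constant. Since $\iota$ replaces $K$ by $-K$, this constant is a linear subspace. A convex set whose closure is a subspace is equal to it. Hence $K=-K$ almost everywhere, and (i) gives $K=\{0\}$. This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Take $U$ and $\varphi$ from Lemma~\ref{lem:U}, and let $\kappa$ be a small term of the sequence in \eqref{eq:good}. We work in one slice. Distances, gradients and squares refer to $|\cdot|_\kappa$, and the squares have vertical and horizontal sides. Let $\rho(q)$ be the minimum of $1$ and the distance from $q$ to the second nearest point of $\Sigma$. This function is positive and $1$-Lipschitz. Put
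\[\vep(q)=\varphi\Big(\frac{\rho(q)}{20\sqrt\kappa}\Big)+|\xi|\sqrt\kappa.\]

A \emph{step function} on a square is a function $s$ which is locally constant off the slits and satisfies $s^++s^-=2\xi\cdot\lambda$ on each $I_\lambda$. By Lemma~\ref{lem:U}(b), $|U-s|$ is then constant along vertical lines in the square. For almost every $q$ we define a step function $s_q$ on a square containing the disc $B_q$ with center $q$ and radius $\rho(q)/100$, so that
\begin{equation}\label{eq:step}
|U-s_q|\leq2\vep(q)\quad\text{a.e. on }B_q.
\end{equation}

Suppose first that $\operatorname{dist}(q,\Sigma)\geq\rho(q)/20$. The square with center $q$ and half-side $\rho(q)/40$ misses $\Sigma$, so each slit that meets it crosses it. There is a unique step function on it with $s_q(q)=U(q)$, and \eqref{eq:step} follows from Lemma~\ref{lem:U}(c).

Otherwise $q$ is within $\rho(q)/20$ of an endpoint $a$ of some $I_\lambda$. The square with center $a$ and half-side $\rho(q)/4$ contains no other point of $\Sigma$. Let $s_q$ be the unique step function on it which equals $\xi\cdot\lambda$ near $a$. Apply Lemma~\ref{lem:U}(c) to the upper and the lower half of the square. It shows that each of $U^+$ and $U^-$ oscillates by at most $\vep(q)$ on the horizontal segment through $a$. On one half of this segment $U^+=U^-$, and on the other half $U^++U^-=2\xi\cdot\lambda$. Hence $|U^\pm-\xi\cdot\lambda|\leq2\vep(q)$ on the whole segment, which gives \eqref{eq:step}.

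We now glue the step functions with a partition of unity of Whitney type. Let $b\geq0$ be smooth, equal to $1$ near $0$ and supported in $[0,1/100)$. Set
\[\psi(p,q)=\frac{b(|p-q|_\kappa/\rho(q))}{\int b(|p-q'|_\kappa/\rho(q'))\,dq'},\qquad V(p)=\int\psi(p,q)s_q(p)\,dq.\]
Where $\psi(p,q)\neq0$ we have $\frac12\rho(p)\leq\rho(q)\leq2\rho(p)$. So the denominator is comparable to $\rho(p)^2$, and $|\nabla_p\psi|\leq C\rho(p)^{-3}$. Since $\int\psi(p,q)\,dq=1$, the function $V$ satisfies $V^++V^-=2\xi\cdot\lambda$ on $I_\lambda$, and $V-U$ is bounded. For the same reason $\nabla V(p)=\int\nabla_p\psi(p,q)\,(s_q(p)-U(p))\,dq$. By \eqref{eq:step},
\begin{equation}\label{eq:grad}
|\nabla V|\leq\frac C\rho\Big(\varphi\Big(\frac\rho{40\sqrt\kappa}\Big)+|\xi|\sqrt\kappa\Big).
\end{equation}
The construction is measurable in $w$ and equivariant, so $V-\xi\cdot P$ is periodic.

Let $a$ be an endpoint of $I_\lambda$ and let $|p-a|_\kappa<\rho(a)/100$. Every $q$ with $\psi(p,q)\neq0$ is then within $\rho(q)/20$ of $a$. Hence $V^\pm=\xi\cdot\lambda$ on the part of $I_\lambda$ within distance $\rho(a)/100$ of $a$. Write $R'=R_{w-w_\lambda}$. The ends of $I_\lambda$ in the definition of a potential have length at most $R'\kappa^{3/2}$, while
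\[\rho(a)\geq\min(1,\,2R'/\sqrt\kappa,\,\delta\sqrt\kappa).\]
So $V$ is a $\kappa$-potential once $\kappa$ is smaller than a constant depending only on $R$ and $\delta$.

It remains to estimate the energy. If $\rho(q)<s\leq1$, then $q$ is within $s$ of a point of $\Sigma$ which has another such point within $2s$. By \eqref{eq:good}, the set $\{\rho<s\}\subset\T$ has measure at most $Cs^2N_\kappa(2s)\leq CC_0s^3$. Thus $\int_\T\rho^{-2}$ is bounded, and the integral of $\rho^{-2}$ over $\{\rho<\kappa^{1/4}\}$ is $O(\kappa^{1/4})$. Outside this set the bracket in \eqref{eq:grad} tends to zero uniformly, and it is bounded everywhere. Therefore $E_\kappa(V)\to0$ along the sequence.
\end{proof}

\section{Complex directions and the Beurling transform}\label{sec:complex}
Fix a plane $\Pi$ which is not orthogonal to any non-zero vector of the dual lattice $\Lambda^*$. Write $P=(c,w)\in\C\times\R^{d-2}$ and $\lambda=(c_\lambda,w_\lambda)$. Let $\partial,\db$ be the Wirtinger derivatives in $c$. From now on $\nabla V=(\partial V,\db V)$. For $\xi\in\R^d$ let $\xi_\Pi\in\C$ be its component in $\Pi$, and put
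\[\alpha(\xi)=\partial(\xi\cdot P)=\overline{\xi_\Pi}/2.\]

We use two operators on $\cH=L^2(\T)$. The \emph{Beurling transform} $\cS$ annihilates the constants and multiplies $e^{2\pi ik\cdot P}$ by $\overline{k_\Pi}/k_\Pi$ for $k\in\Lambda^*\setminus\{0\}$. It is an isometry on functions of mean zero, and $\cS\db u=\partial u$ for periodic $u$; see \cite{AIM} for the planar theory.

Let $\cP$ be the orthogonal projection onto the functions that vanish outside the lenses and are holomorphic in $c$ inside them. On each section of a lens it acts as the Bergman projection. Put
\[\cJ=I-2\cP,\qquad A=\cS\cJ.\]
Then $\cJ$ is a unitary involution and $\|A\|\leq1$. If $\chi$ is the indicator function of the lenses, then $\cJ1=1-2\chi$.

Let $\cV_\xi$ be the set of complex functions $V$ on $\R^d$ such that $V-\xi\cdot P$, $\partial V$ and $\db V$ belong to $\cH$, and such that
\begin{equation}\label{eq:mean}
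\text{the mean of $V$ over the circle }\{|c-c_\lambda|=R_{w-w_\lambda}\}\text{ is }\xi\cdot\lambda
\end{equation}
for every $\lambda$ and almost every $w$ with $|w-w_\lambda|<R$. The next lemma removes the slits.

\begin{lemma}\label{lem:fill}
Let $\zeta=re^{2i\theta}$ with $\frac12\leq r<1$, and let $\kappa=\frac{1-r}{1+r}$. If $V$ is a $\kappa$-potential with slope $\xi$ for $(\Pi,\theta)$, then there is $\widetilde V\in\cV_\xi$ with
\[\|\db\widetilde V-\zeta\cJ\partial\widetilde V\|^2\leq C\kappa E_\kappa(V).\]
\end{lemma}

\begin{proof}
We have $\db-\zeta\partial=\frac12(1+r)e^{i\theta}(\kappa\partial_x+i\partial_y)$. So for any function $G$,
\begin{equation}\label{eq:CR}
|\db G-\zeta\partial G|^2\leq2\kappa\big(\kappa|\partial_xG|^2+\kappa^{-1}|\partial_yG|^2\big).
\end{equation}
Outside the lenses $\cJ$ is the identity, and there we keep $V$.

Consider the section $\Delta$ of the lens centered at $\lambda$ by a slice. The integrals below are invariant under scaling, so we may assume that $\Delta$ is the unit disc. Let $f=V-\xi\cdot\lambda$, and let $E_\Delta$ be the Dirichlet integral of $f$ over $\Delta$ for the norm $|\cdot|_\kappa$. The function $f$ is continuous off the shortened slit $I'=\{|x|\leq\sqrt{1-\kappa^2},\ y=0\}$, and $f^+=-f^-$ on $I'$.

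The map $c\mapsto c+\zeta\bar c=(1+r)e^{i\theta}(x+i\kappa y)$ is conformal for $|\cdot|_\kappa$. It takes $\Delta$ to an ellipse, and it takes $I'$ to the segment joining the foci $\pm2\sqrt re^{i\theta}$. Hence the equation
\[u+\zeta/u=c+\zeta\bar c\]
identifies $\Delta\setminus I'$ conformally with the annulus $\{\sqrt r<|u|<1\}$, and $u=c$ on the unit circle. Write $u=te^{i(\theta+\omega)}$. The two sides of $I'$ correspond to the points $\pm\omega$ of the inner circle. So if $f=\sum_nf_n(t)e^{in\omega}$, then $f_{-n}(\sqrt r)=-f_n(\sqrt r)$. In particular $f_0(\sqrt r)=0$. By the Cauchy--Schwarz inequality, $a=f_0(1)$ satisfies
\begin{equation}\label{eq:a}
|a|^2\leq\frac1{2\pi}\log\frac1{\sqrt r}\cdot E_\Delta\leq C\kappa E_\Delta.
\end{equation}

Define $G=\sum_{n\neq0}\operatorname{sign}(n)f_n(t)e^{in\omega}$. Its Dirichlet integral is at most $E_\Delta$, and it is even in $\omega$ on the inner circle. As a function of $c$ it therefore has no jump across $I'$, and it belongs to the Sobolev space $W^{1,2}(\Delta)$. Let $G_+=\sum_{n>0}f_n(1)(e^{-i\theta}c)^n$ and $F=2G_+-G$. On the unit circle $F=f-a$.

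The difference $G-G_+$ is the sum of an antiholomorphic function and an element of $W^{1,2}_0(\Delta)$. Hence $\partial(G-G_+)$ is orthogonal to the holomorphic functions, that is, $\partial G_+=\cP\partial G$. This gives $\partial F=-\cJ\partial G$ and $\db F=-\db G$. By \eqref{eq:CR},
\[\int_\Delta|\db F-\zeta\cJ\partial F|^2=\int_\Delta|\db G-\zeta\partial G|^2\leq2\kappa E_\Delta.\]

Replace $V$ by $\xi\cdot\lambda+a+F$ in every such disc. The new function $V_1$ is in $W^{1,2}_{\mathrm{loc}}$ on almost every slice and satisfies the required estimate. Its circle means are $\xi\cdot\lambda+a$, where $a=a(w-w_\lambda)$; we extend $a$ by zero outside the ball of radius $R$. Take a smooth function $\eta$ equal to $1$ on $\{|P|\leq R\}$ and supported in $\{|P|<R+\delta/2\}$. Put
\[\widetilde V(P)=V_1(P)-\sum_\lambda a(w-w_\lambda)\eta(P-\lambda).\]
Then \eqref{eq:mean} holds. By \eqref{eq:a}, the gradient of the sum along the slices has squared norm at most $C\kappa E_\kappa(V)$.
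\end{proof}

For $|\zeta|<1$ define
\[p_\zeta=(I-\zeta A)^{-1}1,\qquad X_\zeta=(p_\zeta,\ \zeta\cJ p_\zeta)\in\cH^2.\]
On the slices, $X_\zeta$ is the gradient of the solution of $\db V=\zeta\cJ\partial V$ normalized by $\int_\T\partial V=1$. Its Taylor series begins
\begin{equation}\label{eq:taylor}
X_\zeta=(1,0)+\zeta\big((0,1)-2(\cS\chi,\chi)\big)+O(\zeta^2).
\end{equation}

We recall two classical facts, see \cite[Chapters 2 and 3]{Du}. A holomorphic function on the unit disc with non-negative real part belongs to the Hardy space $H^{1/2}$. A function in $H^{1/2}$ has finite radial limits almost everywhere, and these limits are non-zero almost everywhere unless the function vanishes identically.

\begin{theorem}\label{thm:bdry}
Let $\ell$ be a bounded linear functional on $\cH^2$. Then $\zeta\mapsto\ell(X_\zeta)$ belongs to $H^{1/2}$. Denote its radial limit at $e^{2i\theta}$ by $\ell^*(\theta)$. For almost every $\theta$ the following holds: if $\xi$ is negligible for $(\Pi,\theta)$, then there are $V_n\in\cV_\xi$ with
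\[\ell(\nabla V_n)\to\alpha(\xi)\,\ell^*(\theta).\]
\end{theorem}

\begin{proof}
Let $h\in\cH$ and $g=(I-\bar\zeta A^*)^{-1}h$. Then
\begin{equation}\label{eq:herglotz}
\operatorname{Re}\langle(I-\zeta A)^{-1}h,h\rangle=\operatorname{Re}\langle(I-\bar\zeta A^*)g,g\rangle\geq(1-|\zeta|)\|g\|^2.
\end{equation}
By polarization, all matrix coefficients of $(I-\zeta A)^{-1}$ lie in $H^{1/2}$. Write $\ell(Y_1,Y_2)=\langle Y_1,h_1\rangle+\langle Y_2,h_2\rangle$. Then $\ell(X_\zeta)=\langle p_\zeta,h_1\rangle+\zeta\langle p_\zeta,\cJ h_2\rangle$, and the first claim follows.

The left side of \eqref{eq:herglotz} has finite radial limits almost everywhere. So for almost every $\theta$, with $\zeta=re^{2i\theta}$ and $r\to1$,
\begin{equation}\label{eq:sqrt}
\|(I-\bar\zeta A^*)^{-1}h_1\|+\|(I-\bar\zeta A^*)^{-1}\cJ h_2\|=O\big((1-r)^{-1/2}\big).
\end{equation}
Fix such a $\theta$ for which $\ell^*(\theta)$ exists, and let $\xi$ be negligible. Lemma~\ref{lem:fill} gives $\zeta_n=r_ne^{2i\theta}$ with $r_n\to1$, and $V_n\in\cV_\xi$, such that
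\[e_n=\db V_n-\zeta_n\cJ\partial V_n\quad\text{satisfies}\quad\|e_n\|=o\big((1-r_n)^{1/2}\big).\]
Since $V_n-\xi\cdot P$ is periodic, $\partial V_n=\alpha(\xi)+\cS\db V_n$. Hence $(I-\zeta_nA)\partial V_n=\alpha(\xi)+\cS e_n$, and
\[\nabla V_n=\alpha(\xi)X_{\zeta_n}+(g_n,\ \zeta_n\cJ g_n+e_n),\qquad g_n=(I-\zeta_nA)^{-1}\cS e_n.\]
By \eqref{eq:sqrt}, the value of $\ell$ on the last pair is $O(\|e_n\|(1-r_n)^{-1/2})$, which tends to zero.
\end{proof}

\section{Periods and the proof of Theorem~\ref{thm:anal}}\label{sec:periods}
Let $d\geq3$. Almost every plane $\Pi$ is orthogonal to no non-zero vector of $\Lambda^*$ and satisfies
\begin{equation}\label{eq:generic}
c_\lambda\neq0\quad\text{and}\quad|w_\lambda|\notin\{0,2R\}\qquad\text{for all }\lambda\in\Lambda\setminus\{0\}.
\end{equation}
We consider only such planes. The first condition means that the points $w_\lambda$ are dense in $\R^{d-2}$. So any lattice point can be joined to $0$ by steps from the set
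\[\Lambda_0=\{\mu\in\Lambda\setminus\{0\}:|w_\mu|<R/4\},\]
and therefore $\Lambda_0$ spans $\R^d$.

Call $Y=(Y_1,Y_2)\in\cH^2$ \emph{closed} if $\db Y_1=\partial Y_2$. On almost every slice a closed field has a primitive $\Phi\in W^{1,2}_{\mathrm{loc}}(\C)$. Let $\mu\in\Lambda_0$ and $O=\{|w|<R/2\}$. For $w\in O$, the lenses centered at $\mu$ and at $0$ cut the slice in discs of radius at least $R/2$. Define the \emph{period} $D_\mu[Y](w)$ as the mean of $\Phi$ over the boundary of the first disc, minus its mean over the boundary of the second. The trace and Poincar\'e inequalities give $\|D_\mu[Y]\|_{L^2(O)}\leq C_\mu\|Y\|$. By \eqref{eq:mean},
\begin{equation}\label{eq:const}
D_\mu[\nabla V](w)=\xi\cdot\mu\quad\text{for }V\in\cV_\xi\text{ and a.e. }w\in O.
\end{equation}
The field $(\cS\chi,\chi)$ from \eqref{eq:taylor} is closed, and its periods behave differently.

\begin{proposition}\label{prop:kink}
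For almost every $\Pi$ and every $\mu\in\Lambda_0$, the function $D=D_\mu[(\cS\chi,\chi)]$ is not almost everywhere constant on $O$.
\end{proposition}

\begin{proof}
We separate the contributions of near and far lenses and compare their second differences. For a unit vector $e\in\R^{d-2}$ and $0<t<R/4$, put
\[\Delta_tf(w)=f(w+te)-2f(w)+f(w-te),\qquad O'=\{|w|<R/4\}.\]

\emph{Splitting.}
Let $b$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $L\geq1$ let $K_L(c)=b(|c|/L)/(\pi c)$. Then $\db K_L=\delta_0-m_L$, where $\delta_0$ is the Dirac mass, $m_L(c)=L^{-2}m_1(c/L)$, and $m_1$ is smooth with compact support. Let $\Phi_L=K_L*\chi$ and $\chi_L=m_L*\chi$, the convolutions being taken in $c$. Then
\[(\cS\chi,\chi)=\nabla\Phi_L+(\cS\chi_L,\chi_L),\]
and the last field is smooth on almost every slice. A primitive $\Phi$ of $(\cS\chi,\chi)$ is thus continuous, and $\Phi-\bar c$ is holomorphic in the section of each lens. So its circle means are its values at the centers. Hence $D=D^{\mathrm{near}}+D^{\mathrm{far}}$, where
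\[D^{\mathrm{near}}(w)=\Phi_L(c_\mu,w)-\Phi_L(0,w),\qquad D^{\mathrm{far}}(w)=\int_0^{c_\mu}\cS\chi_L\,dc+\chi_L\,d\bar c.\]

\emph{Far lenses.}
The Fourier coefficients of the ball satisfy $|\widehat\chi(k)|^2\leq C|k|^{-d-1}$. By the Sobolev inequality in the slice, $|\Delta_tD^{\mathrm{far}}(w)|$ is bounded by a multiple of the $W^{2,2}$ norm of $\Delta_t(\cS\chi_L,\chi_L)$ on a disc containing $[0,c_\mu]$. Integrate over $w$, and use Parseval's identity and the rapid decay of $\widehat m_1$. This gives
\[\int_{O'}|\Delta_tD^{\mathrm{far}}|^2\leq C_\mu Z_L(t),\qquad Z_L(t)=\sum_{k\in\Lambda^*\setminus\{0\}}\frac{\min(1,t|k|)^4}{|k|^{d+1}(1+L|k_\Pi|)^3},\]
with $C_\mu$ independent of $L$, $t$ and $e$.

For a random plane $\Pi$, the probability that $|k_\Pi|\leq s|k|$ is at most $Cs^2$. So the mean of $(1+L|k_\Pi|)^{-3}$ is at most $C(L|k|)^{-2}$. The mean of $Z_L(t)$ is therefore at most
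\[CL^{-2}\sum_{k\neq0}|k|^{-d-3}\min(1,t|k|)^4\leq CL^{-2}t^3.\]
By Fatou's lemma, $z_L=\liminf_{n\to\infty}n^3Z_L(1/n)$ has mean at most $CL^{-2}$. Since $z_L$ is non-increasing in $L$,
\begin{equation}\label{eq:far}
\lim_{L\to\infty}z_L=0\quad\text{for almost every }\Pi.
\end{equation}
We fix such a plane.

\emph{Near lenses.}
We have
\[\Phi_L(c,w)=\sum_\lambda H\big(c-c_\lambda,\ (R^2-|w-w_\lambda|^2)_+\big),\qquad H(c,s)=\int_{|c'|^2<s}K_L(c-c')\,dc',\]
where $dc'$ denotes area. For $c\in\{0,c_\mu\}$ and $w\in O$, only finitely many terms are non-zero. The term of the lens centered at $c$ vanishes, because $K_L$ is odd. The sections of the other lenses stay at distance at least $\delta$ from $c$. For $c\neq0$, the function $H(c,s)$ is smooth in $s\in[0,|c|^2)$, with $H(c,0)=0$ and $\partial_sH(c,0)=\pi K_L(c)$.

It follows that $D^{\mathrm{near}}$ is a finite sum of continuous functions, each smooth on either side of one sphere $S_\lambda=\{|w-w_\lambda|=R\}$. Across $S_\lambda$ the normal derivative of the corresponding term has a jump of modulus
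\[2\pi R\,|K_L(c_\mu-c_\lambda)-K_L(-c_\lambda)|.\]
By density we can fix $\lambda$ such that $S_\lambda$ meets $O'$. Then $\lambda\neq0,\mu$. For all large $L$ the jump equals
\[j=\frac{2R\,|c_\mu|}{|c_\lambda|\,|c_\mu-c_\lambda|}>0.\]
Choose $e$ and a non-empty relatively open set $S\subset S_\lambda\cap O'$ on which the unit normal $\nu$ satisfies $\nu\cdot e\geq\frac12$. By \eqref{eq:generic}, the other spheres meet $S$ in a set of zero surface measure. (For $d=3$ the set $S$ is a point, surface measure is counting measure, and the other spheres miss $S$.) For $w_0\in S$ off the finitely many other spheres involved, and for $|\tau|\leq t$,
\[|\Delta_tD^{\mathrm{near}}(w_0+\tau e)|=j\,(\nu\cdot e)(t-|\tau|)+O(t^2).\]
Integrating over $\tau$ and $w_0$ and using Fatou's lemma, we get
\begin{equation}\label{eq:near}
\liminf_{t\to0}t^{-3}\int_{O'}|\Delta_tD^{\mathrm{near}}|^2\geq\frac23\,j^2\int_S(\nu\cdot e)^3>0.
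\end{equation}
This lower bound does not depend on $L$.

If $D$ were constant, then $\Delta_tD^{\mathrm{near}}=-\Delta_tD^{\mathrm{far}}$ almost everywhere on $O'$. The left side of \eqref{eq:near} would then be at most $C_\mu z_L$ for all large $L$. This contradicts \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anal}]
Let $\Pi$ be as in Proposition~\ref{prop:kink}. For $\mu\in\Lambda_0$ and $\psi\in L^2(O)$, define $\ell_{\mu,\psi}(Y)=\int_O\psi\,D_\mu[Y]$ on closed fields, and extend it to a bounded functional on $\cH^2$. Fix $\mu_0\in\Lambda_0$. By the proposition there is $\psi_0$ with
\[\int_O\psi_0=0\quad\text{and}\quad\ell_{\mu_0,\psi_0}(\cS\chi,\chi)\neq0.\]
The field $(0,1)=\nabla\bar c$ has constant periods. So by \eqref{eq:taylor}, the function $\ell_{\mu_0,\psi_0}(X_\zeta)$ has non-zero derivative at $\zeta=0$. As it belongs to $H^{1/2}$, we have $\ell_{\mu_0,\psi_0}^*(\theta)\neq0$ for almost every $\theta$.

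Take such a $\theta$ for which Theorem~\ref{thm:bdry} holds for $\ell_{\mu_0,\psi_0}$ and for the countably many functionals $\ell_{\mu,1}$, $\mu\in\Lambda_0$. Let $\xi$ be negligible. By \eqref{eq:const}, for each of these functionals
\[(\xi\cdot\mu)\int_O\psi=\alpha(\xi)\,\ell^*_{\mu,\psi}(\theta).\]
The choice $(\mu,\psi)=(\mu_0,\psi_0)$ gives $\alpha(\xi)=0$. The choice $\psi=1$ then gives $\xi\cdot\mu=0$ for all $\mu\in\Lambda_0$. Since $\Lambda_0$ spans $\R^d$, we conclude that $\xi=0$.
\end{proof}

\section{The planar case and an example}\label{sec:plane}
For $d=2$ there is a single slice, so the obstruction of Section~\ref{sec:periods} is absent. Theorem~\ref{thm:bdry} then computes the band. Define
\begin{equation}\label{eq:M}
M(z)=\sum_{n\geq0}(-1)^n\big\langle(\cS\cJ)^n1,\ 1-2\chi\big\rangle\,z^{n+1},\qquad|z|<1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
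We use the following theorem of \cite{FSU}: for every admissible planar pair $(\Lambda,R)$ and almost every direction, all rays in that direction lie in bands of a common width and a common direction.

Let $\ell(Y_1,Y_2)=\int_\T Y_2$ and $m(\zeta)=\ell(X_\zeta)$. Then $M(z)=-m(-z)$. The function $q=\zeta\cJ p_\zeta$ has mean $m(\zeta)$, and $p_\zeta=1+\cS q$. Hence
\[\|p_\zeta\|^2=1+\|q\|^2-|m(\zeta)|^2=1+|\zeta|^2\|p_\zeta\|^2-|m(\zeta)|^2.\]
So $|m|<1$, and therefore $|M|<1$, in the unit disc.

For almost every $\theta$ the rays with direction $ie^{i\theta}$ are trapped. Let $\xi=e^{i\gamma}$ be a normal vector of the bands. By Lemma~\ref{lem:good} and Theorem~\ref{thm:geom}, $\xi$ is negligible for almost every $\theta$. Every $V\in\cV_\xi$ has $\ell(\nabla V)=\xi/2$, while $\alpha(\xi)=\bar\xi/2$. Theorem~\ref{thm:bdry} therefore gives
\[e^{2i\gamma}=m(e^{2i\theta})\quad\text{for a.e. }\theta.\]
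Since $\vartheta=\theta+\pi/2$ and $\beta=\gamma+\pi/2$, this reads $e^{2i\beta(\vartheta)}=M(e^{2i\vartheta})$. In particular $M$ is inner.

For $n\geq1$ the mean of $e^{2in\beta(\vartheta)}$ is $M(0)^n=0$. So $\beta$ preserves Lebesgue measure; this is L\"owner's lemma. Finally, the left side of \eqref{eq:corr} equals $M'(0)=1-2\int_\T\chi$.
\end{proof}

\begin{example}
For $\Lambda=\Z^2$ and $R<1/2$, the mean of $\cos2(\beta(\vartheta)-\vartheta)$ is $1-2\pi R^2$. The direction of the band is uniformly distributed for every $R$, but its relation to the direction of the light changes at $R=(2\pi)^{-1/2}\approx0.399$, where the lenses cover half of the plane. For smaller lenses the bands are on average closer to parallel to the light, and for larger lenses they are closer to perpendicular.
\end{example}

\end{document}
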